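\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}{Strategy}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\pot}{\operatorname{pot}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Asymptotically Sharp Degree Criteria for\\ Biased Maker-Breaker Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biased Maker-Breaker games go back to Chv\'atal and Erd\H{o}s (1978). In each turn Maker claims one element of a board and Breaker claims $q$, and Maker tries to occupy a winning set. For the game in which she has to build a fixed graph $H$ in $K_n$, Bednarska and \L uczak (2000) found the order of magnitude of the threshold bias. Much less is known about the leading constant. Glazik and Srivastav showed that bias $\sqrt{(8/3+o(1))n}$ suffices for Breaker in the triangle game, but already for $K_4$ the published bounds differ by a factor of more than $10^5$.

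We prove two criteria for all $k$-uniform hypergraphs with small codegrees. If the maximum degree is $D$, Breaker wins when $q^{k-1}\ge(\beta_k+o(1))D$, where $\beta_3=8/3$ and $\beta_k<2e$ for all $k$. If the average degree is $D$, Maker wins when $q^{k-1}\le(1-o(1))D/k$. Both constants, $2e$ and $1/k$, are asymptotically best possible as $k\to\infty$. It follows that for every strictly balanced graph $H$ with $v$ vertices and $k$ edges, and $n$ large, the threshold bias equals $(2n^{v-2}/|\Aut H|)^{1/(k-1)}$ up to a factor $1+O(\log k/k)$. Breaker's strategy is deterministic. It uses a potential with variable weights, which lets him pay in advance for the turns in which he has many threats to block.
\end{abstract}

\section{Introduction}
Let $\cH$ be a $k$-uniform hypergraph on a set $V$ of $N$ elements. Its edges are called \emph{winning sets}. In each turn of the $(1:q)$-game on $\cH$, Maker claims one free element, and then Breaker claims $q$ free elements, or all of them if fewer remain. Maker wins if she claims all elements of a winning set, and otherwise Breaker wins. Additional moves never hurt Breaker. The least $q$ with which he wins is the \emph{threshold bias} $q^*(\cH)$. The central example is the \emph{$H$-game}, in which $V$ is the edge set of $K_n$ and the winning sets are the copies of a fixed graph $H$.

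We write $\Delta_\ell$ for the largest number of winning sets containing a common $\ell$-set. Thus $\Delta_1$ is the maximum degree, and $\cH$ is \emph{linear} if $\Delta_2\le1$. The average degree is $k|\cH|/N$. A \emph{threat} is a winning set consisting of $k-1$ elements of Maker and one free element.

\subsection{Previous work}
Beck~\cite{Beck82}, extending the theorem of Erd\H{o}s and Selfridge~\cite{ES}, gave general winning criteria for both players. His criterion for Maker applies if the average degree exceeds $k\Delta_2q^2(1+q)^{k-3}$. In most $H$-games $\Delta_2$ is a power of $n$, and neither criterion gives the right order of magnitude.

That order was found by Bednarska and \L uczak~\cite{BL}. The threshold bias of the $H$-game is $\Theta(n^{1/m(H)})$, where $m(H)$ is the maximum of $(e(F)-1)/(v(F)-2)$ over the subgraphs $F$ with at least three vertices. They conjectured that the constants in the two bounds can be taken arbitrarily close to each other. The constants from their proof are very far apart: for $C_4$ they are at most $10^{-6}$ and at least $10^{39}$, see~\cite{SS26}. Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS} proved the order $\Theta(\Delta_1^{1/(k-1)})$ for roughly regular hypergraphs with small codegrees, and asked about the constants.

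Among graphs with a cycle, the constants have been studied for only a few. For the triangle, Chv\'atal and Erd\H{o}s~\cite{CE} placed the constant between $\sqrt2$ and $2$. The upper bound was lowered by Balogh and Samotij~\cite{BS}, and then to $\sqrt{8/3}$ by Glazik and Srivastav~\cite{GS}, who introduced a potential function on the vertices. Following a suggestion of Spencer, Sowa and Srivastav~\cite{SS26} extended that method and applied it to the cycles $C_k$. Their constant tends to $2$ as $k$ grows. Lower bounds for $C_4$ and $C_6$ are given in~\cite{SS24} and quoted in~\cite{SS26}. L\"uderssen, Nie{\ss}en and Rathke~\cite{LNR} obtained the first explicit bounds for $K_4$. They also solved the variant of the triangle game in which Breaker may save moves for later turns.

\subsection{Our Contribution}
Throughout, $k\ge3$ and $\cH$ is not empty. We say that $\cH$ has \emph{$(D,\delta)$-small codegrees} if
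\begin{equation}\label{eq:codeg}
\Delta_\ell\le\frac{\delta}{(\ln N)^{k-2}}\,D^{\frac{k-\ell}{k-1}}\qquad\text{for }2\le\ell\le k-1 .
\end{equation}
This is weaker than the condition in the Breaker criterion of~\cite{KRSS}, which has a power of $N$ in place of the logarithm. It holds for every linear hypergraph once $D$ exceeds a suitable power of $\ln N$. Let
\[
\beta_k:=\frac{2(k-1)^{k-1}}{k\,(k-2)^{k-2}}=\frac{2(k-1)}{k}\Big(1+\frac1{k-2}\Big)^{k-2}<2e .
\]
We prove the following, where $o(1)$ refers to $\delta\to0$ in~\eqref{eq:codeg}.
\begin{itemize}
\item If the maximum degree is at most $D$, then $q^*(\cH)^{k-1}\le(\beta_k+o(1))D$ (Theorem~\ref{thm:breaker}). Since $\beta_3=8/3$, the bound of Glazik and Srivastav holds for every linear $3$-uniform hypergraph that is not too large.
\item If the average degree is $D$, then $q^*(\cH)^{k-1}\ge(1-o(1))D/k$ (Theorem~\ref{thm:maker}). This removes the factor $\Delta_2$ from Beck's criterion.
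\item Both criteria are asymptotically optimal. For large $k$ no constant below $2e$ works in the first, even for linear hypergraphs (Theorem~\ref{thm:opt1}). In the second, $1/k$ cannot be replaced by anything larger than $1/(k-1)$ (Theorem~\ref{thm:opt2}).
\end{itemize}
For every strictly balanced graph or hypergraph $H$ with $k$ edges, this gives explicit constants whose ratio is less than $(2ek)^{1/(k-1)}$ (Corollary~\ref{cor:H}). So for each $\eps>0$, the conjecture of Bednarska and \L uczak holds up to a factor $1+\eps$ for all but finitely many strictly balanced graphs. The table shows some values, rounded outwards.
\begin{center}
\begin{tabular}{cc|cc|cc}
$H$&order&previous lower&new lower&new upper&previous upper\\\hline
$C_4$&$n^{2/3}$&$0.16$&$0.62$&$1.50$&$1.89$\\
$C_5$&$n^{3/4}$&--&$0.66$&$1.40$&$2.02$\\
$C_6$&$n^{4/5}$&$0.007$&$0.69$&$1.33$&$2.08$\\
$K_4$&$n^{2/5}$&$6\cdot10^{-6}$&$0.60$&$1.16$&$2.96$\\
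$K_{10}$&$n^{2/11}$&--&$0.72$&$0.82$&--
\end{tabular}
\end{center}
For a fixed $H$ the two bounds do not meet, so we do not settle the conjecture itself. For the triangle we recover the bound of~\cite{GS} without improving it.

The idea of Breaker's strategy is as follows. As in~\cite{GS}, he blocks all threats and then plays greedily with respect to an exponential potential. The difficulty is that blocking may use up much of some turns, and moves cannot be saved from earlier ones. We therefore give every element a \emph{reserve}, the number of greedy moves Breaker will owe if Maker claims it. In a quiet turn he lowers the reserves of the elements that have become more dangerous. This raises the potential, and he pays for the rise at once. When Maker later claims such an element he owes less, and the difference is available for blocking.

\section{Breaker's strategy}
Fix $k\ge3$ and $\eps\in(0,1]$, and let $\delta>0$ be sufficiently small in terms of them. In Sections 2--4 all implicit constants depend only on $k$ and $\eps$. We write $Q:=D^{1/(k-1)}$. Since $\Delta_{k-1}\ge1$ and $N\ge3$, condition~\eqref{eq:codeg} gives $Q\ge1/\delta$, so $Q$ is large. Maker's current set is denoted by $M$.

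\subsection{The potential function}
Let $\cH$ have maximum degree at most $D$ and $(D,\delta)$-small codegrees. Put
\[
h:=\Big(\frac{2(k-2)}{k}D\Big)^{\frac1{k-1}},\quad
q_0:=\frac{k-1}{k-2}\,h=(\beta_kD)^{\frac1{k-1}},\quad
\gamma:=\frac{\eps}{10},\quad\theta:=\frac{4\ln N}{\gamma h}.
\]
Note that $h=\Theta(Q)$ and $h<q_0\le2h$. We consider the bias $q=\lceil(1+\eps)q_0\rceil$. We may assume $q<N$, since otherwise Breaker claims the rest of the board in the first turn.

Let $r(E)$ be the number of free elements of a winning set $E$. We call $E$ \emph{active} if it contains no element of Breaker and $r(E)\ge3$. In Sections 2 and 3, sums over $E$ range over active sets unless stated otherwise.

\begin{definition}
Every free element $i$ has a \emph{reserve} $b_i$, initially $h$, and a counter $\tau_i$, initially $0$. The \emph{weight} of a set $T$ is
\[
\omega(T):=\prod_{i\in T,\ i\text{ free}}\frac1{b_i}.
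\]
When Maker claims $j$, the reserve of every free $i\ne j$ is decreased by
\[
c_i:=\sum_{E\ni i,j}\frac{2h}{r(E)(r(E)-1)}\,\omega(E\setminus\{i,j\}),
\]
and $\tau_i$ is increased by the number of active sets $E\ni i,j$ with $r(E)=3$. Both amounts are computed in the position before the move. Breaker's moves change neither reserves nor counters.
\end{definition}

The \emph{load} defined next measures the work Breaker has to do if Maker claims $i$. The second quantity serves to keep the reserve of $i$ away from zero. Appendix~\ref{app:load} explains the coefficients.

\begin{definition}
For a free element $i$ let
\begin{align*}
L_i&:=b_i+\tau_i+\sum_{E\ni i}\frac{2h}{r(E)}\,\omega(E\setminus\{i\}),\\
Y_i&:=h-b_i+\sum_{E\ni i}\frac{(r(E)-2)h}{r(E)}\,\omega(E\setminus\{i\}).
\end{align*}
We call $L_i-q_0$ and $Y_i-h/2$ the two \emph{deficits} rooted at $i$. The \emph{potential} of $i$ and the \emph{total potential} are
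\[
\pot(i):=e^{\theta(L_i-q_0)}+e^{\theta(Y_i-h/2)},\qquad\Psi:=\sum_{i\text{ free}}\pot(i).
\]
For a deficit $Z$ rooted at $i$, let $a_Z(r)\in(0,h]$ be the coefficient in its sum, that is, $2h/r$ or $(r-2)h/r$. For a free element $l\ne i$ put
\[
s_Z(l):=\sum_{E\ni i,l}a_Z(r(E))\,\omega(E\setminus\{i\}),
\]
and put $s_Z(i):=0$. The \emph{share} of a free element $l$ is
\[
S(l):=\pot(l)+\theta\sum_Ze^{\theta Z}s_Z(l),
\]
where $Z$ ranges over all deficits.
\end{definition}

\begin{lemma}\label{lem:start}
At the beginning of the game $\Psi\le2N$.
\end{lemma}
\begin{proof}
We have $Dh^{-(k-2)}=\frac{k}{2(k-2)}h$. Hence $L_i\le h+\frac2kDh^{-(k-2)}=q_0$ and $Y_i\le\frac{k-2}{k}Dh^{-(k-2)}=h/2$. So no deficit is positive.
\end{proof}

We call a position \emph{safe} if all reserves are positive and $\Psi\le N^4$.

\begin{lemma}\label{lem:safe}
In a safe position every deficit is at most $\gamma h$. In particular, $L_i\le q_0+\gamma h$ and $0.4h\le b_i\le h$ for every free $i$.
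\end{lemma}
\begin{proof}
From $e^{\theta Z}\le N^4$ we get $Z\le\gamma h$. Moreover $h-b_i\le Y_i\le h/2+\gamma h\le0.6h$, and reserves never increase.
\end{proof}

\subsection{The detailed strategy}
\begin{strategy}\label{strat}
After each move of Maker, Breaker updates the reserves and counters. He then plays in three parts.

\textbf{Part 1: blocking.} He claims the free element of every threat.

\textbf{Part 2: control of pairs.} He claims $g:=\lfloor\gamma h\rfloor$ elements according to the auxiliary strategy of Lemma~\ref{lem:pairs} below.

\textbf{Part 3: greedy moves.} He uses each remaining move to claim a free element whose current share is largest.
\end{strategy}

\begin{observation}\label{obs:block}
If Breaker has completed Part~1 in all earlier turns and Maker claims $j$, then Part~1 takes at most $\tau_j$ moves.
\end{observation}
\begin{proof}
Every threat $E$ is new, so before the move it had exactly two free elements, one of them $j$. At the beginning $E$ was active. It ceased to be active through a move of Maker at a time when $r(E)=3$ and $j$ was free, and then it was counted in $\tau_j$.
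\end{proof}

\subsection{Main results}
The following theorem is proved in Section~\ref{sec:analysis}.

\begin{theorem}\label{thm:safe}
Breaker can follow Strategy~\ref{strat} until the board is exhausted, and the position at the start of every turn is safe.
\end{theorem}

Our criterion for Breaker follows at once.

\begin{theorem}\label{thm:breaker}
For every $k\ge3$ and $\eps>0$ there is $\delta>0$ with the following property. If a $k$-uniform hypergraph has maximum degree at most $D$ and $(D,\delta)$-small codegrees, then Breaker wins the $(1:q)$-game for every
\[
q\ge(1+\eps)(\beta_kD)^{1/(k-1)}.
\]
\end{theorem}
\begin{proof}
It suffices to treat $\eps\le1$ and the smallest such $q$. By Theorem~\ref{thm:safe}, Breaker completes Part~1 in every turn. So there is never a threat when Maker is to move, and she cannot complete a winning set.
\end{proof}

\section{Analysis}\label{sec:analysis}
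\subsection{Outline of the proof}
We first show that Part~2 keeps the total weight of the active sets through any two elements very small. A single move then changes each term of $\Psi$ only slightly, so first-order estimates are accurate. Let $\mu$ be the largest share. If Maker claims $j$, the potential rises by at most about $(L_j-\tau_j)\mu$, and Breaker has more than $L_j-\tau_j$ greedy moves left. These may still fail to restore the potential, because the largest share can drop while he plays. The same problem leads to the critical turns of~\cite{GS}. We handle it by showing that $\Psi+3h\mu$ never increases.

\subsection{Control of pairs}
We use a weighted form of Beck's criterion for Breaker~\cite{Beck82}. Let $R_g$ be the random subset of $V$ that contains each element independently with probability $1/(1+g)$.

\begin{lemma}\label{lem:beck}
Let $f(R)=\sum_{A\subseteq R}w_A$ for $R\subseteq V$, where all $w_A\ge0$. Suppose that a player removes $g$ free elements of his choice between any two moves of Maker, and that further elements may be removed arbitrarily. Then he can ensure that $f(M)\le(1+g)\Ex f(R_g)$ at all times. If he also removes $g$ elements before Maker's first move, the factor $1+g$ can be dropped.
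\end{lemma}
\begin{proof}
Let $F$ be the sum of $w_A(1+g)^{-|A\setminus M|}$ over all $A$ containing no removed element, and let $F(x)$ be the part of this sum with $x\in A$. The player always removes a free $x$ maximizing $F(x)$. Removing $x$ lowers $F$ by $F(x)$ and raises no $F(y)$. If Maker next claims $y$, she raises $F$ by $gF(y)$, which is at most the decrease caused by the preceding $g$ removals. An opening move of Maker multiplies $F$ by at most $1+g$. Finally, $F$ starts at $\Ex f(R_g)$ and is always at least $f(M)$.
\end{proof}

The next lemma plays the role of the strategies against clusters of winning sets in~\cite{BL,KRSS}. It uses no bound on the maximum degree.

\begin{lemma}\label{lem:pairs}
Let $\cH$ have $(D,\delta)$-small codegrees, and let $g=\Theta(Q)$ with $g<N$. A player who removes $g$ elements between any two moves of Maker can ensure the following. At all times, for all free $i\ne j$ and every positive $\pi=O(1/Q)$,
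\[
\sum_{E\ni i,j}\pi^{r(E)-2}=O(\delta/\ln N).
\]
\end{lemma}
\begin{proof}
For $0\le m\le k-3$, let $X^m_{ij}(R)$ count the pairs $(E,T)$ in which $E$ is any winning set containing $i$ and $j$, and $T$ is an $m$-subset of $R\cap E\setminus\{i,j\}$. Put $t:=\lceil\ln N\rceil$ and $p:=1/(1+g)$. Then $\Ex X^m_{ij}(R_g)^t$ is the sum of $p^{|T_1\cup\dots\cup T_t|}$ over all sequences of $t$ pairs counted by $X^m_{ij}(V)$. We choose these pairs one at a time. If $W$ is the union of the sets $T$ chosen so far, then $|W|\le kt$. Sorting the next pair by $a=|T\cap W|$ and using~\eqref{eq:codeg}, we get
\[
\sum_{(E,T)}p^{|T\setminus W|}\le\sum_{a=0}^m(kt)^a\,2^k\Delta_{2+a}\,p^{m-a}\le K_m,\qquad K_m:=\frac{C\delta Q^{k-2-m}}{\ln N},
\]
for a suitable constant $C$. Hence $\Ex X^m_{ij}(R_g)^t\le K_m^t$.

Apply Lemma~\ref{lem:beck} to $f=\sum_{i,j,m}(X^m_{ij}/K_m)^t$. It gives $f(M)\le(1+g)kN^2\le N^4$, and therefore $X^m_{ij}(M)\le e^4K_m$ for all $i,j,m$. An active set $E\ni i,j$ contains $m=k-r(E)\le k-3$ elements of Maker, so it contributes to $X^m_{ij}(M)$. The sum in the lemma is thus at most $\sum_me^4K_m\pi^{k-2-m}=O(\delta/\ln N)$.
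\end{proof}

Take $\pi=3/h$. As long as Breaker has carried out Part~2 and all reserves are at least $h/3$, all free $i\ne j$ satisfy
\begin{equation}\label{eq:eta}
\sum_{E\ni i,j}\omega(E\setminus\{i,j\})\le\eta
\end{equation}
for some $\eta=O(\delta/\ln N)$. By the choice of $\theta$,
\begin{equation}\label{eq:small}
\eta=O(\delta)\qquad\text{and}\qquad\theta h\eta=O(\delta).
\end{equation}
In the next subsection we assume that Part~2 has been carried out in all earlier turns.

\subsection{Potential change in a single turn}
\begin{lemma}\label{lem:bmove}
Suppose that all reserves are at least $h/3$. If Breaker claims $l$, then $\Psi$ decreases by at least $(1-O(\delta))S(l)$, and no share increases.
\end{lemma}
\begin{proof}
The term $\pot(l)$ disappears, and every deficit $Z$ rooted elsewhere decreases by $s_Z(l)$. By~\eqref{eq:eta} we have $s_Z(l)\le h\eta/b_l\le3\eta$, so $\theta s_Z(l)=O(\delta)$. The first claim now follows from $1-e^{-x}\ge(1-x)x$ for $x\ge0$. The second holds because no deficit and no value $s_Z(l')$ increases.
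\end{proof}

\begin{lemma}\label{lem:mmove}
Suppose that Maker claims $j$ in a safe position with largest share $\mu$. After the update of reserves and counters,
\begin{itemize}
\item[(i)] all reserves are at least $h/3$,
\item[(ii)] all shares are at most $(1+O(\delta))\mu$,
\item[(iii)] $\Psi$ has increased by at most $(1+O(\delta))(L_j-\tau_j)\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
Unless stated otherwise, all quantities refer to the position before the move. For free $l\ne j$ let $\rho_l:=c_l/b_l$. By~\eqref{eq:eta} we have $c_l\le h\eta/3$. With Lemma~\ref{lem:safe} this gives (i) and $\rho_l\le\eta$. An active set $E\ni j$ has $r(E)-1$ free elements $l\neq j$, and $\omega(E\setminus\{j,l\})/b_l=\omega(E\setminus\{j\})$ for each of them. Hence
\begin{equation}\label{eq:key}
b_j+\sum_l\rho_l=b_j+\sum_{E\ni j}\frac{2h}{r(E)}\,\omega(E\setminus\{j\})=L_j-\tau_j .
\end{equation}
The deficits rooted at $j$ disappear, which only helps. Let $Z$ be a deficit rooted at $i\ne j$. We split its change into two steps.

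\emph{Step 1.} We give $j$ to Maker and update the terms $b_i$ and $\tau_i$ outside the sum, but still compute weights with the old reserves. Only active sets $E\ni i,j$ matter. For such a set write $r=r(E)$ and $\omega'=\omega(E\setminus\{i,j\})$.

In $L_i$, the term of $E$ becomes $\frac{2h}{r-1}\omega'$ if $r\ge4$. If $r=3$, it is replaced by one unit of $\tau_i$, and $1\le h\omega'=\frac{2h}{r-1}\omega'$. Including the decrease of $b_i$, the new contribution of $E$ is at most
\[
\Big(\frac2{r-1}-\frac2{r(r-1)}\Big)h\omega'=\frac{2h}{r}\,\omega'.
\]
In $Y_i$ the new contribution of $E$, also for $r=3$, is
\[
\Big(\frac{r-3}{r-1}+\frac2{r(r-1)}\Big)h\omega'=\frac{(r-2)h}{r}\,\omega'.
\]
In both cases $Z$ increases by at most $\sum_{E\ni i,j}a_Z(r)\omega'=b_js_Z(j)$, and this is at most $h\eta$ by~\eqref{eq:eta}.

Let $s'_Z(l)$ be the value of $s_Z(l)$ after Step~1. For $l\notin\{i,j\}$,
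\[
s'_Z(l)-s_Z(l)\le\sum_{E\ni i,j,l}h\,\omega(E\setminus\{i,j\})\le3h\sum_{E\ni i,j,l}\omega(E\setminus\{j,l\}),
\]
because $b_i/b_l\le3$. Multiply this by $\theta e^{\theta Z}$ and sum over $Z$. Every root satisfies $\pot(i)\le S(i)\le\mu$, and every $E\ni j,l$ contains fewer than $k$ roots. By~\eqref{eq:eta} and~\eqref{eq:small},
\begin{equation}\label{eq:share}
\pot(l)+\theta\sum_Ze^{\theta Z}s'_Z(l)\le S(l)+3k\theta h\eta\mu\le(1+O(\delta))\mu .
\end{equation}

\emph{Step 2.} We insert the new reserves into the weights. The term of a set $E$ in $Z$ is multiplied by
\[
\prod_l(1-\rho_l)^{-1}\le1+(1+O(\eta))\sum_l\rho_l,
\]
where $l$ ranges over the remaining free elements of $E\setminus\{i\}$. So $Z$ increases by at most $(1+O(\eta))\sum_l\rho_ls'_Z(l)$. After Step~1, both $L_i$ and $Y_i$ are $O(h)$ by Lemma~\ref{lem:safe}, and all their terms are non-negative. Hence $\sum_ls'_Z(l)=O(h)$, and the increase in Step~2 is $O(h\eta)$.

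Altogether $\theta Z$ increases by $O(\theta h\eta)=O(\delta)$, and Step~2 multiplies each $s'_Z(l)$ by $1+O(\eta)$. Thus (ii) follows from~\eqref{eq:share}. For the same reason, the increase of $\Psi$ is at most
\[
(1+O(\delta))\,\theta\sum_Ze^{\theta Z}\Big(b_js_Z(j)+\sum_l\rho_ls'_Z(l)\Big)\le(1+O(\delta))\Big(b_j+\sum_l\rho_l\Big)\mu,
\]
where we used $S(j)\le\mu$ and~\eqref{eq:share}. Now~\eqref{eq:key} gives (iii).
\end{proof}

\subsection{Bounding the total potential}
\begin{proof}[Proof of Theorem~\ref{thm:safe}]
Choose $\delta$ so small that the terms $O(\delta)$ in the statements of Lemmas~\ref{lem:bmove} and~\ref{lem:mmove} are at most $\gamma$. Let $\Phi:=\Psi+3h\mu$, where $\mu$ is the largest share. We show by induction that at the start of every turn all reserves are positive and $\Phi\le N^4$.

At the beginning $\theta s_Z(l)\le1$ for all $Z$ and $l$, so $\mu\le\Psi$. Lemma~\ref{lem:start} and $h<N$ give $\Phi\le2N(1+3h)\le8N^2\le N^4$.

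Now let Maker claim $j$ in a safe position, and put $u:=L_j-\tau_j$. By Lemma~\ref{lem:safe},
\[
q\ge q_0+10\gamma h\ge\tau_j+u+9\gamma h .
\]
By Observation~\ref{obs:block}, Breaker can therefore carry out Parts 1 and 2, and at least $u+8\gamma h$ moves remain for Part~3. Note that $u+8\gamma h\le q_0+9\gamma h\le3h$. If the board is exhausted in this turn, we are done.

Otherwise let $\Psi'$, $\mu'$ and $\Phi'$ be the values at the end of the turn. The reserves are positive by Lemma~\ref{lem:mmove}. Breaker's moves raise no share, so $\mu'\le(1+\gamma)\mu$, and every element claimed in Part~3 had share at least $\mu'$. Lemmas~\ref{lem:bmove} and~\ref{lem:mmove} give
\[
\Psi'\le\Psi+(1+\gamma)u\mu-(1-\gamma)(u+8\gamma h)\mu' .
\]
Hence
\begin{align*}
\Phi'-\Phi&\le(1+\gamma)u\mu-3h\mu+\big(3h-(1-\gamma)(u+8\gamma h)\big)\mu'\\
&\le\big(\gamma u+3\gamma h+\gamma^2(u+8\gamma h)-8\gamma h\big)\mu\\
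&\le\gamma h\mu\,(3+3+3\gamma-8)\le0 .
\end{align*}
In the second line we used that the coefficient of $\mu'$ is non-negative.
\end{proof}

\section{Maker's strategy}
Maker uses Beck's greedy strategy~\cite{Beck82}, and for linear hypergraphs the following theorem is his. The new ingredient is that she also plays a few imaginary moves for Breaker, which keep her own set from clustering.

\begin{theorem}\label{thm:maker}
For every $k\ge3$ and $\eps\in(0,1)$ there is $\delta>0$ with the following property. If a $k$-uniform hypergraph has average degree $D$ and $(D,\delta)$-small codegrees, then Maker wins the $(1:q)$-game for every
\[
q\le(1-\eps)(D/k)^{1/(k-1)}.
\]
\end{theorem}
\begin{proof}
Take the largest such $q$, so that $q=\Theta(Q)$. From $D\le\Delta_1\le N\Delta_2\le\delta NQ^{k-2}$ we get $Q\le\delta N$. In this proof put $\gamma:=\eps/(10k)$, $g:=\lfloor\gamma q\rfloor$, $b:=q+2g$ and $\pi:=1/(b+1)$.

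Before each of her moves, Maker \emph{discards} $2g$ free elements and regards them as Breaker's from then on. She chooses $g$ of them by Lemma~\ref{lem:pairs}. She chooses the other $g$ by Lemma~\ref{lem:beck}, where $f(R)$ counts the quadruples $(E,E',j,l)$ such that $E\ne E'$ are winning sets, $j\ne l$ lie in $E\cap E'$, and $(E\cup E')\setminus\{l\}\subseteq R$. Sorting by $s=|E\cap E'|$, we see that at all times
\[
f(M)\le\Ex f(R_g)\le k^2|\cH|\sum_{s=2}^{k-1}2^k\Delta_s(1+g)^{-(2k-s-1)}=O(\delta N).
\]

Call a winning set \emph{alive} if it contains no discarded element and no element of Breaker. Let $P$ be the sum of $\pi^{r(E)}$ over the alive sets, and let $P(x)$ be the part of this sum with $x\in E$. Maker always claims a free element $j$ maximizing $P(j)$. We bound the total decrease of $P$.

The first $2g$ discards lower $P$ by at most $2g\Delta_1\pi^k=O(\delta N/q)$. Now consider a move $j$ of Maker, and evaluate all quantities just before it. The move raises $P$ by $bP(j)$. At most $b$ free elements $l$ are claimed by Breaker or discarded before her next move. Each of them lowers $P$ by at most
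\[
P(l)+\sum_{E\ni j,l\text{ alive}}\pi^{r(E)-1}.
\]
Here $P(l)\le P(j)$, and the sets with $r(E)\ge3$ contribute $O(\delta)\pi$ by Lemma~\ref{lem:pairs}. If there are $m_{jl}$ sets with $r(E)=2$, they contribute $\pi m_{jl}\le\pi+\pi m_{jl}(m_{jl}-1)$. So the net decrease of $P$ in this round is at most
\[
1+O(\delta)+\pi\sum_lm_{jl}(m_{jl}-1).
\]
The last sum counts quadruples $(E,E',j,l)$ that contribute to $f(M)$, and different rounds have different $j$. There are at most $N/q+1$ rounds. Hence the total decrease of $P$ is at most $(1+O(\delta))N/q$.

Since $b+1\le(1+3\gamma)q$, the initial value of $P$ is
\[
\frac{ND}{k}\,\pi^k\ge\frac Nq\,(1-\eps)^{-(k-1)}(1+3\gamma)^{-k}\ge e^{\eps}\,\frac Nq .
\]
So $P>0$ when no free element is left. At that time $P$ is the number of winning sets owned by Maker.
\end{proof}

\section{Optimality of the constants}
Both constructions are random. In this section $o(1)$ refers to $q\to\infty$, and we omit rounding. We use Chernoff's inequality in the following form: a sum of independent indicator variables with mean $m$ deviates from $m$ by more than $t$ with probability at most $2\exp(-t^2/(2m+t))$. For every fixed $\delta$, the hypergraphs below satisfy~\eqref{eq:codeg} once $q$ is large.

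\subsection{The constant for Breaker}
In the first construction Maker prepares an attack that can be continued in either of two classes. Breaker has to divide his spare moves between them before she chooses.

\begin{theorem}\label{thm:opt1}
Let $\lambda>1/(2e)$, and let $k$ be sufficiently large. For all sufficiently large $q$ there is a linear $k$-uniform hypergraph with $O(q^{3k})$ elements and maximum degree at most $\lambda q^{k-1}$ on which Maker wins the $(1:q)$-game.
\end{theorem}
\begin{proof}
\emph{Constants.} We may assume $\lambda<1$. Fix $\lambda_0\in(1/(2e),\lambda)$ and put $\sigma:=(\lambda-\lambda_0)/2$. Since $ez\le e^z$ for all real $z$, there are $\zeta,\nu\in(0,0.1)$ with
\begin{equation}\label{eq:margin}
(1-4\zeta)\lambda_0e^z-\frac{z+2\zeta}{2}\ge\nu\qquad\text{for all }z\ge-1 .
\end{equation}
Choose $z_0\ge1$ with $\sigma\zeta e^{z_0}\ge4$, and then $d>0$ with $d(z_0+1+e^{z_0})\le\zeta$. Let $k$ be large in terms of these constants. Put $K:=k-2$ and $\xi:=\min\{\zeta/K,\nu d/3\}$.

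\emph{The hypergraph.} Let $n:=q^{3k}$, and take disjoint classes with $|V_0|=Kdn$ and $|V_1|=|V_2|=n$. A \emph{cross set} has $K$ elements in $V_0$ and one in each of $V_1$ and $V_2$. Choose every cross set with the same probability, such that the expected number chosen is $d\lambda_0q^{k-1}n$. The expected cross degree is then $\lambda_0q^{k-1}$ in $V_0$, and smaller in $V_1$ and $V_2$. Within each class choose every $k$-set with the same probability, such that the expected degree from these \emph{inner sets} is $\sigma q^{k-1}$. All choices are independent. Finally, delete every chosen set that shares two elements with another one.

The result is linear, and with high probability its maximum degree is at most $\lambda q^{k-1}$. The expected number of deleted sets is $O(q^{2k-2})=o(n)$. With high probability the following hold for all $w\in[1/2,3]$ and $u,u_1,u_2\ge\xi$.
\begin{itemize}
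\item[(a)] Let $T,U\subseteq V_a$ be disjoint, with $|T|=w|V_a|/q$ and $|U|=u|V_a|$. Then some element of $U$ lies in at least $(1-o(1))\sigma(k-1)uw^Kq$ inner sets with $K$ elements in $T$ and two in $U$.
\item[(b)] Let $T\subseteq V_0$ with $|T|=w|V_0|/q$, and let $U_a\subseteq V_a$ with $|U_a|=u_an$ for $a=1,2$. Then some element of $U_1$ lies in at least $(1-o(1))d\lambda_0u_2w^Kq$ cross sets inside $T\cup U_1\cup U_2$. The same holds with $1$ and $2$ exchanged.
\end{itemize}
Indeed, before the deletion the expected total numbers of these sets are asymptotically $\frac12\sigma(k-1)u^2w^Kq|V_a|$ and $d\lambda_0u_1u_2w^Kqn$. Both are $\Theta(qn)$, and there are only $2^{O(n)}$ choices for the subsets. So Chernoff's inequality applies to all choices simultaneously, the deletion is negligible, and (a) and (b) follow by averaging.

By linearity, the threats created by one move have distinct free elements. So (a) yields the following.
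\begin{itemize}
\item[$(*)$] Suppose that at the start of a turn Maker owns $w|V_a|/q$ elements of $V_a$, a fraction $u\ge\xi$ of $V_a$ is free, $w\in[1/2,3]$ and $\sigma(k-1)uw^K\ge2$. Then she can create more than $q$ threats at once, and she wins.
\end{itemize}

\emph{Stage 1.} Maker claims arbitrary free elements of $V_0$ until, at the start of a turn, at most $\zeta dn=(\zeta/K)|V_0|$ of them are left. If she obtains $(1+z_0/K)|V_0|/q$ elements before that, she wins by $(*)$ and the choice of $z_0$. So assume that the stage lasts $(1+z/K)|V_0|/q$ turns, where $z\le z_0+o(1)$.

Breaker has then claimed $|V_0|+zdn$ elements, and at least $|V_0|-\zeta dn-o(n)$ of them lie in $V_0$. Hence at most $(z+2\zeta)dn$ lie outside $V_0$. In particular $z\ge-1$. By symmetry, assume that at most half of these lie in $V_1$. The free fractions of $V_1$ and $V_2$ satisfy
\[
u_1\ge1-\frac{(z+2\zeta)d}{2},\qquad u_2\ge1-\zeta .
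\]
Put $\rho:=d\lambda_0(1+z/K)^K$. Since $k$ is large, $(1-\zeta)d\lambda_0e^z\le\rho\le\zeta$.

\emph{Stage 2.} For $(1+\nu d/2)n/q$ turns, Maker claims a free element of $V_1$ that creates as many threats among the cross sets as possible. Breaker has to block them all. As long as $u_1\ge\xi$ and $u_2\ge1-2\zeta$, property (b) shows that this costs him at least $(1-3\zeta)\rho q$ moves in $V_2$ per turn. If $u_2$ falls below $1-2\zeta$, he has already made $\zeta n\ge\rho n$ moves in $V_2$ during this stage. In either case, after $xn/q$ turns with $u_1\ge\xi$ he has made at least $(1-3\zeta)\rho\min\{x,1\}n$ moves in $V_2$. Therefore
\[
u_1\ge1-\frac{(z+2\zeta)d}{2}-x+(1-3\zeta)\rho\min\{x,1\}-o(1).
\]
The right-hand side decreases in $x$. At $x=1+\nu d/2$ it is at least $\nu d/2-o(1)$, by~\eqref{eq:margin}. By induction, $u_1\ge\nu d/3\ge\xi$ throughout the stage. At its end $(*)$ applies to $V_1$ with $w=1+\nu d/2$, because $k$ is large.
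\end{proof}

\subsection{The constant for Maker}
In the second construction the number of threats per turn stays just below $q$ for most of the game.

\begin{theorem}\label{thm:opt2}
Let $k\ge3$ and $\lambda<k-1$. For all sufficiently large $q$ there is a $k$-uniform hypergraph with $O(q^{3/2})$ elements, average degree at least $\lambda q^{k-1}$ and $\Delta_\ell\le q^{k-\ell-1/3}$ for $2\le\ell\le k-1$, on which Breaker wins the $(1:q)$-game.
\end{theorem}
\begin{proof}
Fix $\eps\in(0,1)$ with $(1-\eps)(k-1)>\lambda$, and let $\alpha>0$ be sufficiently small. The constants in $O(\alpha)$ depend only on $k$ and $\eps$. Let $V=A\cup C$ with $|A|=m:=q^{3/2}$ and $|C|=\alpha m$. For $2\le r\le k$, choose each $k$-set with exactly $r$ elements in $A$ independently with probability
\[
p_r:=(1-\eps)\,\frac{(r-2)!\,(k-r)!\,q^{k-1}}{m^{r-1}|C|^{k-r}} .
\]
The expected number of these sets is $(1-\eps+o(1))q^{k-1}m/(r(r-1))$. So with high probability the average degree is $(1-\eps+o(1))(k-1)q^{k-1}/(1+\alpha)\ge\lambda q^{k-1}$. An $\ell$-set has expected degree $O(q^{k-1}/m^{\ell-1})$, so Chernoff's inequality also gives the bounds on $\Delta_\ell$.

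Fix an order of $V$ in which $C$ precedes $A$. Breaker blocks all threats and uses his remaining moves on the first free elements in this order.

Consider a fixed sequence $j_1,\dots,j_t$ of moves for Maker, with $t\le N/q+1$, and stop the play if a move is illegal or Breaker cannot block. The first $t-1$ turns depend only on the choices for sets with at least $k-1$ elements in $\{j_1,\dots,j_{t-1}\}$. The possible threats in turn $t$ have only $k-2$ elements there. Given the past, the number of threats with free element in $A$ is thus a sum of independent indicators with mean $O(q)$, and the same holds for $C$. Each exceeds its conditional mean by $\alpha q$ with probability $e^{-\Omega(q)}$. There are only $e^{O(\sqrt q\ln q)}$ sequences. So we can fix a hypergraph for which this happens in no play. It remains to show that the two means always sum to at most $(1-\eps+O(\alpha))q$.

Suppose that at the start of a turn Maker owns $xm/q$ elements of $A$ and $w|C|/q$ elements of $C$, and that $um$ elements of $A$ are free. Let her claim $j$. Using $\binom ab\le a^b/b!$, the mean number of threats with free element in $A$ is at most
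\begin{align}
&(1-\eps)q\,u\sum_{r=2}^kx^{r-2}w^{k-r}&&\text{if }j\in A,\label{eq:AA}\\
&(1-\eps)\frac q\alpha\sum_{r=2}^{k-1}\frac{k-r}{r-1}\,x^{r-1}w^{k-r-1}&&\text{if }j\in C.\label{eq:CA}
\end{align}
If $x,w\le2$, the mean number with free element in $C$ is similarly $O(xq)$ for $j\in A$ and $O(x^2q/\alpha)$ for $j\in C$.

\emph{While $C$ has a free element.} Put $y:=x/\alpha$. Breaker has made $(w+y)|C|$ moves, and all his moves in $A$ were blocks. Summing the conditional means over the earlier turns counts each pair consisting of a $(k-1)$-subset of $M$ and an element of $A$ at most once. So the number of his moves in $A$ is at most
\[
(1-\eps)m\sum_{r=2}^k\frac{x^{r-1}w^{k-r}}{r-1}+\alpha(w+y)|C| .
\]
At most $|C|$ of his moves lie in $C$. If $w\le1+\sqrt\alpha$ and $y\le4/\eps$, dividing by $|C|$ gives
\begin{equation}\label{eq:wy}
w+\phi y\le1+O(\alpha),\qquad\text{where }\phi:=1-(1-\eps)w^{k-2}\ge\eps/2 .
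\end{equation}
This implies the stronger bounds $w\le1+O(\alpha)$ and $y\le3/\eps$. One turn changes $w$ and $y$ by $o(1)$, so by induction these bounds and~\eqref{eq:wy} hold throughout the phase.

Now $x=O(\alpha)$. So the threats with free element in $C$ have mean $O(\alpha)q$, and~\eqref{eq:AA} is at most $(1-\eps+O(\alpha))q$. The bound~\eqref{eq:CA} equals $((1-\eps)(k-2)w^{k-3}y+O(\alpha))q$. By convexity, $(k-2)w^{k-3}(1-w)\le1-w^{k-2}\le\phi$. With~\eqref{eq:wy} this gives $(k-2)w^{k-3}y\le1+O(\alpha)$, as required.

\emph{After $C$ is exhausted.} Now $w\le1+O(\alpha)$ is constant and only~\eqref{eq:AA} matters. Breaker owns at least $xm-|C|$ elements of $A$, so $u\le1-x+\alpha$ and $x\le1+\alpha$. Hence~\eqref{eq:AA} is at most
\[
\Big((1-\eps)(1-x)\sum_{r=2}^kx^{r-2}+O(\alpha)\Big)q=\big((1-\eps)(1-x^{k-1})+O(\alpha)\big)q ,
\]
which completes the proof.
\end{proof}

\section{Subgraph games and arithmetic progressions}
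Let $H$ be an $s$-uniform hypergraph, $s\ge2$, with $k\ge3$ edges and $v$ vertices, none of them isolated. It is \emph{strictly balanced} if
\[
\frac{e(F)-1}{v(F)-s}<\frac{k-1}{v-s}
\]
for every proper subhypergraph $F$ with at least two edges. Examples for $s=2$ are all cycles and all cliques on at least three vertices. Let $q_H^*(n)$ be the threshold bias of the $H$-game on the complete $s$-uniform hypergraph with $n$ vertices.

\begin{corollary}\label{cor:H}
Let $H$ be strictly balanced, and put $a_H:=(s!/|\Aut H|)^{1/(k-1)}$. As $n\to\infty$,
\[
a_H-o(1)\le\frac{q_H^*(n)}{n^{(v-s)/(k-1)}}\le(k\beta_k)^{1/(k-1)}a_H+o(1).
\]
\end{corollary}
\begin{proof}
The game hypergraph has $\binom ns$ elements and is regular of degree
\[
D=(1+o(1))\frac{k\,s!\,n^{v-s}}{|\Aut H|}.
\]
Let $2\le\ell\le k-1$. If $\ell$ edges lie in a copy of $H$, they form a proper subhypergraph $F$, and they lie in $O(n^{v-v(F)})$ copies. Strict balance means that $v-v(F)<(v-s)(k-\ell)/(k-1)$. So~\eqref{eq:codeg} holds for every fixed $\delta$ and large $n$. Apply Theorems~\ref{thm:breaker} and~\ref{thm:maker}.
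\end{proof}

For the cycle $C_k$ the two constants are $k^{-1/(k-1)}$ and $\beta_k^{1/(k-1)}$, and both tend to $1$. The same happens for arithmetic progressions.

\begin{corollary}
For fixed $k\ge3$, the threshold bias $q^*$ of the game whose winning sets are the $k$-term arithmetic progressions in $\{1,\dots,n\}$ satisfies
\[
(1-o(1))\Big(\frac n{2k-2}\Big)^{\frac1{k-1}}\le q^*\le(1+o(1))(2en)^{\frac1{k-1}} .
\]
\end{corollary}
\begin{proof}
There are $(1+o(1))n^2/(2k-2)$ progressions, and $\Delta_2\le\binom k2$. The common difference is at most $n/(k-1)$, so $\Delta_1\le kn/(k-1)$. Apply Theorems~\ref{thm:breaker} and~\ref{thm:maker}, noting that $k\beta_k/(k-1)<2e$.
\end{proof}

\section{Open Questions}
For a strictly balanced $H$ we have placed $q_H^*(n)^{k-1}/D$ asymptotically between $1/k$ and $\beta_k$. The hypergraphs of Theorem~\ref{thm:opt2} are far from regular, so the lower bound may well be improvable for $H$-games. Is this ratio bounded below by an absolute constant?

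Theorem~\ref{thm:opt1} concerns large $k$, and we do not claim that $\beta_k$ is optimal for any fixed $k$. For $k=3$, the triangle game and Theorem~\ref{thm:breaker} show that the optimal constant lies between $2$ and $8/3$.

Finally, does Theorem~\ref{thm:breaker} remain true for linear hypergraphs of arbitrary size? This would be a sharp analogue, for large bias, of Beck's Neighborhood Conjecture~\cite{Beck08}.

\appendix
\section{Appendix}
\subsection{List of variables}
These are the main variables of Sections 2 and 3.
\begin{itemize}
\item $N$, $D$, $Q=D^{1/(k-1)}$: board size, degree bound and scale of the bias
\item $h$, $q_0$: initial reserve and bound on the initial load
\item $r(E)$, $\omega(T)$: number of free elements of $E$ and weight of $T$
\item $b_i$, $c_i$, $\tau_i$: reserve of $i$, its decrease in one turn, and the counter of $i$
\item $L_i$, $Y_i$: load of $i$ and the quantity that bounds $h-b_i$
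\item $\Psi$, $S(l)$, $\mu$: total potential, share of $l$ and largest share
\item $\eta$: bound on the weight through a pair of elements, see~\eqref{eq:eta}
\end{itemize}

\subsection{Interpretation of the load}\label{app:load}
This subsection is motivation only. Think of $1/b_i$ as the probability that Maker will obtain $i$. If she claims $j$, Breaker has three tasks. He needs $\tau_j$ moves to block. He needs $b_j$ greedy moves to offset the jump of the probability of $j$ from $1/b_j$ to $1$. He needs about $\sum_lc_l/b_l$ further greedy moves to offset the lowered reserves. By~\eqref{eq:key}, these add up to $L_j$.

A winning set with $r$ free elements charges each of them $2h/r$, per unit of weight. For $r=2$ this pays for one block, whichever of the two elements Maker takes. When $r$ drops by one, the charge grows by $2h/(r(r-1))$, and the reserve is lowered by the same amount. Doing this for the $r-1$ remaining elements costs $2h/r$, which is the charge on the element Maker has just taken. The initial load is therefore $h+\frac2kDh^{-(k-2)}$. Our choice of $h$ minimizes this expression, and the minimum is $(\beta_kD)^{1/(k-1)}$.
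\end{document}
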